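# A short proof that $m$-ovoids of extremal regular near polygons are hemisystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamberg, Lansdown and Lee proved that if two consecutive intersection numbers of a regular near polygon satisfy a certain extremal relation, then every nontrivial $m$-ovoid is a hemisystem. We give a short proof of the full theorem, directly from the axioms. It shows that if a real function sums to zero on every line, then its cube sums to zero over the point set.

## 1. Introduction

Consider a finite point–line geometry in which two points lie on at most one line, and whose collinearity graph is connected of diameter $d$. Write $\partial$ for distance in this graph, and $\Gamma_j(x)$ for the set of points at distance $j$ from $x$. The geometry is a *near $2d$-gon* if, for every point $x$, every line has a unique point nearest to $x$. The other points of that line are then exactly one step further from $x$.

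A near $2d$-gon is *regular* if there are constants $s\ge1$, $t$ and $c_0,\dots,c_d$ such that:

- every line has $s+1$ points, and every point is on $t+1$ lines;
- whenever $\partial(x,y)=j$, exactly $c_j$ lines through $y$ meet $\Gamma_{j-1}(x)$. Equivalently, $y$ has $c_j$ neighbours in $\Gamma_{j-1}(x)$.

The number $c_j$ is also written $t_j+1$.

An *$m$-ovoid* is a set of points meeting every line in exactly $m$ points. It is *nontrivial* if $0<m<s+1$, and it is a *hemisystem* if $m=(s+1)/2$.

**Theorem 1** (Bamberg, Lansdown and Lee [2, Theorem 1.2]). *Suppose that a regular near $2d$-gon satisfies*

$$
c_i=\frac{\bigl(s^i+(-1)^i\bigr)\bigl(c_{i-1}+(-1)^is^{i-2}\bigr)}{s^{i-2}+(-1)^i} \tag{H}
$$

*for some $i$ with $3\le i\le d$. Then every nontrivial $m$-ovoid is a hemisystem.*

### Previous work

The same conclusion was obtained by Segre [7] for $\mathsf{DH}(3,q^2)$, and by Cameron, Goethals and Seidel [4] for generalised quadrangles of order $(s,s^2)$. Vanhove [8] obtained it for regular near polygons with $c_i=(s^{2i}-1)/(s^2-1)$ for some $i\ge2$.

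The only proof of Theorem 1 in full that I know of is the original one [2]. It quotes three results: Vanhove's formula for the number of points of an $m$-ovoid $\mathcal O$ at a given distance from a point, the equality case of an inequality of De Bruyn and Vanhove [6], and Delsarte's design-orthogonality lemma. It then fixes $x\notin\mathcal O$ and counts certain pairs of points of $\mathcal O$ in two ways. One of these counts needs $|\Gamma_{i-1}(z)\cap\Gamma_i(x)\cap\mathcal O|$ for neighbours $z$ of $x$, which is found by a further double count and the solution of an inhomogeneous recurrence. Finally, the difference of the two counts is factorised.

Shorter proofs are known for dual polar spaces. Bamberg and Lansdown [1] showed that nontrivial $m$-ovoids are hemisystems whenever a certain Krein parameter vanishes. They applied this to $\mathsf{DQ}(2d,q)$, $\mathsf{DW}(2d-1,q)$ and $\mathsf{DH}(2d-1,q^2)$, using the eigenvalue matrices in rank 3. Xu, Feng and Yu [9, §2.2] recently evaluated this Krein parameter for all classical dual polar spaces. These computations use the whole list of intersection numbers. They do not give Theorem 1, whose hypothesis involves only $s$, $c_{i-1}$ and $c_i$.

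### What is new

Call a real function on the points *null* if it sums to zero on every line. We deduce Theorem 1 from the following statement.

**Theorem 2.** *Suppose that a regular near $2d$-gon with $s\ge2$ satisfies* (H) *for some $i$ with $2\le i\le d$. Then $\sum_x f(x)^3=0$ for every null function $f$.*

The proof has three steps. Steps 1 and 2 prove, for null functions, the two facts that [2] quotes from [8, Lemma 5] and [6, Theorem 3.2]. The identity in Step 2, and the idea of obtaining it from positivity, are due to De Bruyn and Vanhove.

The new argument is Step 3: multiply that identity by $f(x)f(y)$ and sum over both $x$ and $y$. No base point is fixed, so the term that is hard to count in [2] equals the easy term by symmetry. The auxiliary double count, its recurrence, the separate treatment of points inside and outside $\mathcal O$, and the final elimination all disappear. Two displayed sums replace them.

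The proof uses no eigenvalues, no association schemes and no quoted results. The reason to look at cubes comes from the link between Krein parameters and pointwise products, found in [5] and applied to hemisystems in [1].

## 2. The proof

### Theorem 2 implies Theorem 1

Let $\mathcal O$ be a nontrivial $m$-ovoid. If $s=1$, then $m=1=(s+1)/2$. So let $s\ge2$.

Let $f$ equal $s+1-m$ on $\mathcal O$ and $-m$ elsewhere. Then $f$ is null, and the sum of $f^3$ over any one line is

$$
m(s+1-m)^3-(s+1-m)m^3=m(s+1-m)(s+1)(s+1-2m).
$$

Adding over all lines gives $(t+1)\sum_x f(x)^3$, which is zero by Theorem 2. Hence $2m=s+1$. ∎

### Proof of Theorem 2

For a set $S$ of points, write $f(S)=\sum_{p\in S}f(p)$. Put

$$
u=-1/s,\qquad \alpha=s\bigl(c_{i-1}+(-s)^{i-2}\bigr).
$$

Then

$$
\alpha u^{i-1}+c_{i-1}u^{i-2}+1=0, \tag{1}
$$

$$
\alpha(1+u^i)+c_i(u+u^{i-1})=0. \tag{2}
$$

Equation (1) restates the definition of $\alpha$. Equation (2) is (H), after clearing the denominator and dividing by $s^{i-1}$.

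**Step 1. Sums over spheres.** Let $f$ be null, let $0\le j<d$, and let $z\in\Gamma_j(x)$. The $c_j$ lines through $z$ that meet $\Gamma_{j-1}(x)$ miss $\Gamma_{j+1}(x)$. On each remaining line through $z$, the $s$ points other than $z$ lie in $\Gamma_{j+1}(x)$, and their $f$-values sum to $-f(z)$. So $z$ has $b_j=s(t+1-c_j)$ neighbours in $\Gamma_{j+1}(x)$, and

$$
f\bigl(\Gamma_1(z)\cap\Gamma_{j+1}(x)\bigr)=u\,b_j\,f(z). \tag{3}
$$

Put $k_j=|\Gamma_j(x)|$. Counting edges gives $c_{j+1}k_{j+1}=b_jk_j$, so $k_0,\dots,k_d$ do not depend on $x$. They are positive because the diameter is $d$. Summing (3) over $z\in\Gamma_j(x)$ gives $c_{j+1}f(\Gamma_{j+1}(x))=u\,b_jf(\Gamma_j(x))$. By induction,

$$
f(\Gamma_j(x))=k_ju^jf(x)\qquad(0\le j\le d). \tag{4}
$$

**Step 2. A local identity.** For points $x,y$ at distance $i$, let $C_{xy}=\Gamma_1(x)\cap\Gamma_{i-1}(y)$, a set of $c_i$ points. We claim that every null function $f$ satisfies

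$$
\alpha f(x)+\alpha f(y)+f(C_{xy})+f(C_{yx})=0. \tag{5}
$$

Write $\Lambda(f)$ for the left side. For a point $p$, define the function $e_p=u^{\partial(p,\cdot)}$. It is null, because its sum over a line has the form $u^j+su^{j+1}=0$. By (4), its standard inner product with a null function $f$ is $\langle e_p,f\rangle=\kappa f(p)$, where $\kappa=\sum_jk_ju^{2j}>0$. So the null function

$$
g=\alpha e_x+\alpha e_y+\sum_{z\in C_{xy}}e_z+\sum_{w\in C_{yx}}e_w
$$

satisfies $\langle g,f\rangle=\kappa\Lambda(f)$ for every null $f$.

It suffices to show that $g$ vanishes on $\{x,y\}\cup C_{xy}\cup C_{yx}$. For then $\langle g,g\rangle=\kappa\Lambda(g)=0$, so $g=0$, and (5) follows. By symmetry, we need only consider $x$ and a point $z\in C_{xy}$.

The value $g(x)$ is the left side of (2), so $g(x)=0$. To evaluate $g(z)$, let $L$ be the line $xz$. All points of $L$ other than $z$ are at distance $i$ from $y$. This determines the distances we need.

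- Let $z'\in C_{xy}\setminus\{z\}$. Then $z'\notin L$, so $x$ is the point of $L$ nearest to $z'$. Hence $\partial(z,z')=2$.
- Let $w\in C_{yx}$. Every point of $L\setminus\{z\}$ is at distance at least $i-1=\partial(x,w)$ from $w$. So the point of $L$ nearest to $w$ is $z$ or $x$, and accordingly $\partial(z,w)$ is $i-2$ or $i$. The first case occurs exactly $c_{i-1}$ times, because $y$ has $c_{i-1}$ neighbours in $\Gamma_{i-2}(z)$ and they all lie in $C_{yx}$.

Therefore, by (1),

$$
\begin{aligned}
g(z)&=\alpha(u+u^{i-1})+1+(c_i-1)u^2+c_{i-1}u^{i-2}+(c_i-c_{i-1})u^i\\
&=u\,g(x)+(1-u^2)\bigl(\alpha u^{i-1}+c_{i-1}u^{i-2}+1\bigr)=0.
\end{aligned}
$$

This proves (5).

**Step 3. The sum of cubes.** Let $f$ be null and put $T=\sum_xf(x)^3$. Multiply (5) by $f(x)f(y)$ and sum over all ordered pairs $(x,y)$ at distance $i$. By (4), the first term contributes

$$
\alpha\sum_xf(x)^2\,f(\Gamma_i(x))=\alpha\,k_iu^iT.
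$$

In the last term, sum over $y$ first. By (3) and then (4), it contributes

$$
\sum_{\partial(x,w)=i-1}f(x)f(w)\,f\bigl(\Gamma_1(w)\cap\Gamma_i(x)\bigr)
=u\,b_{i-1}\sum_wf(w)^2\,f(\Gamma_{i-1}(w))
=c_i\,k_iu^iT,
$$

since $b_{i-1}k_{i-1}=c_ik_i$. Interchanging $x$ and $y$ shows that the other two terms contribute the same two amounts. Thus

$$
2(\alpha+c_i)\,k_iu^i\,T=0.
$$

If $\alpha=-c_i$, then (2) would give $(1-u)(1-u^{i-1})=0$, which is impossible because $|u|<1$ and $i\ge2$. Hence $T=0$. ∎

## 3. Consequences

**Corollary 3** ([2, Theorem 1.1]). *For $d\ge3$, every nontrivial $m$-ovoid of $\mathsf{DQ}(2d,q)$, $\mathsf{DW}(2d-1,q)$ or $\mathsf{DH}(2d-1,q^2)$ has $m=(q+1)/2$.*

*Proof.* These are regular near $2d$-gons [3, §9.4]. The first two have $(s,c_2,c_3)=(q,\,q+1,\,q^2+q+1)$, and the third has $(s,c_2,c_3)=(q,\,q^2+1,\,q^4+q^2+1)$. In each case $c_3=(s^2+s+1)(c_2-s)$, which is (H) for $i=3$. ∎

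**The case $i=2$.** Theorem 2 also allows $i=2$, where (H) reads $c_2=s^2+1$. Here $C_{xy}=C_{yx}$, but the proof never assumes that these sets are disjoint. So the same argument gives the theorems of Segre and of Cameron, Goethals and Seidel on generalised quadrangles of order $(s,s^2)$.

**The Krein parameter.** Taking $f=e_p$ in Theorem 2 gives

$$
\sum_{j=0}^dk_j(-1/s)^{3j}=0.
$$

Up to a positive factor, this sum is the Krein parameter $q_{dd}^d$ belonging to the eigenvalue $-(t+1)$ of the collinearity graph (see [3, Theorem 2.3.2]). Thus, for $s\ge2$, the single relation (H) forces the vanishing that [1] and [9] verify by computation for dual polar spaces.
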